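\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\title{A Short Proof of the Many Particle Hardy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the many-particle Hardy inequality of
M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom in dimensions $d\ge3$.
The three-particle term in this problem is, up to constant factors, both
the divergence and the squared length of one explicit vector field. The
inequality therefore follows by expanding two squares, and no estimates
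for triangles are needed. We obtain a single constant which is at least
as large as both of the original ones, and is strictly larger for four or
more particles.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge3$, Hardy's inequality
\begin{equation*}
\int_{\R^d}|\nabla u|^2dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx
\end{equation*}
can be proved by integrating the square $|\nabla u+t\,u\,x/|x|^2|^2$ and
choosing $t$. The purpose of this note is to prove its many-particle
analogue in the same way.

Write a point of $\R^{dN}$ as $x=(x_1,\dots,x_N)$ with $x_i\in\R^d$, and
let $\nabla_i$ be the gradient in $x_i$. We put
\begin{equation*}
r_{ij}=|x_i-x_j|,\qquad e_{ij}=\frac{x_i-x_j}{r_{ij}^2}\quad(i\ne j).
\end{equation*}
Let $\mathcal C(d,N)$ be the largest constant such that
\begin{equation}\label{hardy}
\int_{\R^{dN}}|\nabla u|^2dx\ge\mathcal C(d,N)
\sum_{i<j}\int_{\R^{dN}}\frac{|u|^2}{r_{ij}^2}\,dx
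\end{equation}
for all $u\in H^1(\R^{dN})$. The first and main theorem of
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev and J.~Tidblom
\cite[Theorem 2.1]{HHLT} says that for $d\ge3$ and $N\ge2$
\begin{equation}\label{old}
\mathcal C(d,N)\ge(d-2)^2\max\Bigg\{\frac1N,\
\frac{1}{1+\sqrt{1+\frac{3(d-2)^2}{2(d-1)^2}(N-1)(N-2)}}\Bigg\}.
\end{equation}
See \cite{K} for an application to interacting diffusions and \cite{MOZ}
for a recent fractional analogue. The one-dimensional, magnetic and
fermionic inequalities of \cite{HHLT} are separate results and are not
treated here.

The proof in \cite{HHLT} starts from the vector field with components
$\sum_{j\ne i}e_{ij}$. Its squared length contains a three-particle term,
and the difficulty lies in controlling this term. This takes three steps.
\begin{enumerate}
\item The term is expressed through the circumradius by the sine theorem
(Lemma 3.2 there).
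\item The circumradius is compared with the side lengths by an extremal
inequality for triangles (Lemma 3.3).
\item An auxiliary Hardy inequality is proved for the sum of the squared
side lengths (Lemmas 3.4 and 3.6).
\end{enumerate}
The two entries of the maximum in \eqref{old} are derived separately.
D.~Lundholm \cite[Section 3.1]{L} streamlined the argument by means of
the ground state representation. His version also uses the three steps
and treats the two entries separately.

We replace all three steps by Lemma \ref{field}, which consists of two
identities and is proved in a few lines. A single estimate then covers
both entries of \eqref{old}. From \cite{HHLT} we keep the first vector
field and the idea of absorbing the three-particle term into the kinetic
energy, and our final choice of a parameter follows \cite{L}. No result
of these papers is assumed.

\section{Main results}

\begin{theorem}\label{main}
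Let $d\ge3$, $N\ge2$ and
\begin{equation*}
q=\frac{(d-2)^2}{(d-1)^2}\,N(N-2).
\end{equation*}
Then
\begin{equation}\label{new}
\mathcal C(d,N)\ge\frac{(d-2)^2}{1+\sqrt{1+q}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The bound \eqref{old} holds for all $d\ge3$ and $N\ge2$. For $N\ge4$ its
right hand side is strictly smaller than that of \eqref{new}.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}
\item
As $N\to\infty$, the bound \eqref{new} behaves like $(d-1)(d-2)/N$.
Inserting $u=e^{-|x|^2/2}$ in \eqref{hardy} gives
$\mathcal C(d,N)\le d(d-2)/(N-1)$, so asymptotically at most a factor
$(d-1)/d$ is lost. For $d=3$, the bounds \eqref{old} and \eqref{new}
behave like $\sqrt{8/3}\,/N$ and $2/N$ respectively. We do not claim that
\eqref{new} is sharp.
\item
The gain in the constant comes from removing the centre of mass of each
triple of particles. This is the device behind the Hall--Post
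inequalities, see \cite{RVV}, and it is applied to pairs of particles in
\cite{HHLT}.
\end{enumerate}
\end{remarks}

\section{Some auxiliary results}

We first record the usual expansion of a square.

\begin{lemma}\label{square}
Let $U\subset\R^n$ be open, let $D=(D_1,\dots,D_m)$ be the derivatives
along $m$ fixed vectors of $\R^n$, and let $A:U\to\R^m$ be smooth. Write
$D\cdot A=\sum_lD_lA_l$. Then for $u\in C_0^\infty(U)$ and $t\in\R$
\begin{equation*}
0\le\int|Du+tAu|^2dx=\int|Du|^2dx-\int\big(t\,D\cdot A-t^2|A|^2\big)|u|^2dx.
\end{equation*}
\end{lemma}

\begin{proof}
The mixed term of the square is $t\langle A,D|u|^2\rangle$. Integrate it
by parts.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{field}
For distinct points $x_1,x_2,x_3\in\R^d$ let
$b_i=\langle e_{ij},e_{ik}\rangle$, where $\{i,j,k\}=\{1,2,3\}$, and let
$b=b_1+b_2+b_3$. Define $G=(G_1,G_2,G_3)$ by
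\begin{equation*}
G_j=\sum_{i=1}^3b_i\,(x_j-x_i).
\end{equation*}
Then
\begin{equation}\label{G}
\Div G=2(d-1)\,b,\qquad |G|^2=\frac32\,b.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. For fixed $x_i$ and $x_k$, the function $b_i$
is homogeneous of degree $-1$ in $x_j-x_i$. By Euler's relation
$\nabla_j\cdot\big(b_i(x_j-x_i)\big)=(d-1)b_i$. Summing over the six
ordered pairs $(i,j)$ gives the first identity.

Since $e_{ki}=-e_{ik}$, we have
\begin{equation*}
b_ir_{ij}^2+b_kr_{kj}^2
=\langle x_i-x_j,e_{ik}\rangle-\langle x_k-x_j,e_{ik}\rangle
=\langle x_i-x_k,e_{ik}\rangle=1,
\end{equation*}
that is,
\begin{equation}\label{one}
\sum_{l=1}^3b_l\,r_{lj}^2=1,\qquad j=1,2,3.
\end{equation}
Now use $2\langle x_j-x_l,x_j-x_m\rangle=r_{lj}^2+r_{mj}^2-r_{lm}^2$ and
apply \eqref{one} to each of the three resulting sums:
\begin{equation*}
2|G_j|^2=\sum_{l,m=1}^3b_lb_m\big(r_{lj}^2+r_{mj}^2-r_{lm}^2\big)=b+b-b=b.
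\end{equation*}
Summing over $j$ gives the second identity.
\end{proof}

\begin{remark}
The field $G$ has a geometric meaning, which is not used below. If the
points are not collinear, then $b>0$ and $G_j=b\,(x_j-O)$, where
$O=b^{-1}\sum_ib_ix_i$. The proof shows that $|x_j-O|^2=1/(2b)$ for every
$j$. Thus $O$ is the circumcentre, and we recover Melnikov's formula
$b=1/(2R^2)$ for the circumradius $R$, see \cite{M}. Locating a
circumcentre through the linear system \eqref{one} is classical in
distance geometry, see \cite{Go}.

In \cite[Remarks 3.7]{HHLT} the authors suggest looking for a vector
field that gives a Hardy inequality for $R^{-2}$ directly. By \eqref{G},
$G$ is such a field. It reproduces their constant $(d-1)^2/3$.
\end{remark}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{main}}

Let $\Omega=\{x\in\R^{dN}:x_i\ne x_j\text{ for }i\ne j\}$, and suppose
first that $u\in C_0^\infty(\Omega)$. For a three-element set
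$\tau\subset\{1,\dots,N\}$, let $b_\tau$ and $G^\tau$ be the function and
the field of Lemma \ref{field} for the points $x_j$, $j\in\tau$. Put
\begin{equation*}
T=\int|\nabla u|^2dx,\qquad
X=\sum_{i<j}\int\frac{|u|^2}{r_{ij}^2}\,dx,\qquad
Y=\sum_\tau\int b_\tau|u|^2dx.
\end{equation*}
If $N=2$ there are no triples and $Y=0$. We shall use the variance
identity for vectors $p_1,\dots,p_n\in\mathbb C^d$ with mean $p$:
\begin{equation}\label{var}
\sum_{i<j}|p_i-p_j|^2=n\sum_j|p_j-p|^2=n\sum_j|p_j|^2-\Big|\sum_jp_j\Big|^2.
\end{equation}

\subsection*{A. The first square}
Let $D^\tau=(D_j^\tau)_{j\in\tau}$, where
$D^\tau_j=\nabla_j-\frac13\sum_{i\in\tau}\nabla_i$. The field $G^\tau$ is
unchanged when its three points are translated together, so
$\sum_{i\in\tau}\nabla_i$ annihilates its components. Hence
$D^\tau\cdot G^\tau=\Div G^\tau$. Lemma \ref{square} with
$t=\frac23(d-1)$, together with \eqref{G} and \eqref{var} for $n=3$,
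gives
\begin{equation*}
\frac23(d-1)^2\int b_\tau|u|^2dx\le\int|D^\tau u|^2dx
=\frac13\sum_{\substack{i,j\in\tau\\ i<j}}\int|\nabla_iu-\nabla_ju|^2dx.
\end{equation*}
Each pair lies in $N-2$ triples. Summing over $\tau$ and using
\eqref{var} for $n=N$, we get
\begin{equation}\label{Y}
2(d-1)^2\,Y\le(N-2)\sum_{i<j}\int|\nabla_iu-\nabla_ju|^2dx\le N(N-2)\,T.
\end{equation}

\subsection*{B. The second square}
Let $F=(F_1,\dots,F_N)$ with $F_i=\sum_{j\ne i}e_{ij}$. Since
$\nabla_i\cdot e_{ij}=(d-2)r_{ij}^{-2}$ and $|e_{ij}|^2=r_{ij}^{-2}$, the
definition of $b_\tau$ gives
\begin{equation*}
\Div F=2(d-2)\sum_{i<j}\frac1{r_{ij}^2},\qquad
|F|^2=2\sum_{i<j}\frac1{r_{ij}^2}+2\sum_\tau b_\tau .
\end{equation*}
Apply Lemma \ref{square} with $D=\nabla$, $A=F$ and $t=(d-2)\alpha$, and
then \eqref{Y}:
\begin{align*}
0&\le T-2(d-2)^2\alpha(1-\alpha)X+2(d-2)^2\alpha^2Y\\
&\le(1+q\alpha^2)\,T-2(d-2)^2\alpha(1-\alpha)X.
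\end{align*}
Choose $\alpha=1/(1+\sqrt{1+q})$. Then $(1-\alpha)^2=(1+q)\alpha^2$, so
that $1+q\alpha^2=2(1-\alpha)>0$. Dividing by this number, we obtain
\begin{equation}\label{final}
T\ge(d-2)^2\alpha\,X.
\end{equation}

\subsection*{C. Passage to $H^1$}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
For $v\in C_0^\infty(\R^{dN})$, the function
$v_\epsilon=v\prod_{i<j}\chi(r_{ij}/\epsilon)$ lies in
$C_0^\infty(\Omega)$. It differs from $v$ on a set of measure
$O(\epsilon^d)$, and its gradient is $O(\epsilon^{-1})$. Therefore
$\|v-v_\epsilon\|_{H^1}^2=O(\epsilon^{d-2})\to0$, and $C_0^\infty(\Omega)$
is dense in $H^1(\R^{dN})$. By Fatou's lemma, \eqref{final} extends to
all $u\in H^1(\R^{dN})$. This is \eqref{new}.\qed

\subsection{Proof of Corollary \ref{cor}}

We have $1+q\le1+N(N-2)=(N-1)^2$, so \eqref{new} is at least the first
entry in \eqref{old}. It is also at least the second entry, because
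\begin{equation*}
\frac32(N-1)(N-2)-N(N-2)=\frac12(N-2)(N-3)\ge0
\end{equation*}
for every integer $N$. Both comparisons are strict when $N\ge4$.\qed

\end{document}
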